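\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\polylog}{polylog}

\title{Tight Space Bounds for Counting Simplices in Hypergraph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

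\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how much memory is needed to approximately count simplices in a hypergraph stream. The input is a $k$-uniform hypergraph with $n$ vertices, $m$ edges and at least $T$ simplices, a simplex being a set of $k+1$ vertices all of whose $k$-subsets are edges. For each fixed $k\ge2$, we compute a $(1\pm\eps)$-estimate in two passes using
\[
 O\left(\min\left\{m,\ \frac{m}{\eps\sqrt T},\ \frac{m^{1+1/k}}{\eps^2T}\right\}\cdot\log n\right)
\]
bits. Apart from the factor $\log n$, this is optimal among constant-pass algorithms, for every $\eps\le1/2$ and every $T$ up to a constant fraction of its largest possible value. This closes the gap between $m/T^{2/(k+1)}$ and $m/T^{1-1/k}$ left by Chakrabarti and Haris, and it halves their number of passes. The linear dependence on $1/\eps$ in the middle term appears to be new even for triangles.

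For one pass and constant $\eps$, we show that the right bound is $\min\{m,m^{k+1}/T^k\}$. If each edge lies in at most $\Delta_E$ simplices and each vertex in at most $\Delta_V$, we achieve $(m/T)(\Delta_E+\sqrt{\Delta_V})$ in one pass, where the earlier bound had $\Delta_V^{1-1/k}$ in place of $\sqrt{\Delta_V}$. Our main algorithmic tools are a sampling rule based on random linear equations and a control variate that replaces the usual partition into heavy and light edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Triangle counting is a standard testing ground for graph streaming algorithms. In a $k$-uniform hypergraph the role of the triangle is played by the \emph{$k$-simplex}, which consists of $k+1$ vertices and all $k+1$ possible edges on them. Chakrabarti and Haris~\cite{CH22} began the study of estimating $T_k(H)$, the number of simplices in a hypergraph $H$ whose $m$ edges arrive in arbitrary order, under a promise that $T_k(H)\ge T$.

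They identified two regimes. When simplices are ``abundant,'' they use four passes and space about $m^{1+1/k}/T$. When simplices are ``meager,'' they use two passes and space about $m/T^{2/(k+1)}$ (for $k\ge3$), against a lower bound of $m/T^{1-1/k}$. As $k$ grows, these two exponents tend to $0$ and $1$, and finding the true one is the main question left open in their paper. We show that it is $1/2$ for every $k$. We also determine the dependence on the accuracy and the number of passes required.

\subsection{Our Results}

Throughout, $k\ge2$ is fixed and implicit constants may depend on it. A \emph{word} is $O(\log n)$ bits. Our central quantity is
\begin{equation}\label{eq:psi}
 \Psi(m,T,\eps):=\min\left\{m,\ \frac{m}{\eps\sqrt T},\ \frac{m^{1+1/k}}{\eps^2T}\right\}.
\end{equation}
The last two terms cross at $\eps^2T=m^{2/k}$, which is thus the boundary between the two regimes. We write $\Delta_E$ and $\Delta_V$ for promised upper bounds on the number of simplices through one edge and through one vertex.

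\begin{theorem}[Upper bounds; informal]\label{thm:ub}
Given that $T_k(H)\ge T$, a $(1\pm\eps)$-estimate of $T_k(H)$ can be computed with probability at least $2/3$
\begin{enumerate}
\item[(a)] in two passes, using $O(\Psi(m,T,\eps))$ words;
\item[(b)] in one pass, using $O(\eps^{-2}(m/T)(\Delta_E+\sqrt{\Delta_V}))$ words;
\item[(c)] in one pass, using $O(\min\{m,\eps^{-3k}m^{k+1}/T^k\})$ words.
\end{enumerate}
\end{theorem}

Part (a) is the best of Theorem~\ref{thm:abundant}, Theorem~\ref{thm:meager} and storing the input. Parts (b) and (c) are Theorems~\ref{thm:onepass} and~\ref{thm:onepass2}.

\begin{theorem}[Lower bounds; informal]\label{thm:lb}
There is $c_k>0$ such that, whenever $1\le T\le c_km^{1+1/k}$ and $0<\eps\le1/2$, the same task requires
\begin{enumerate}
\item[(a)] $\Omega(\Psi(m,T,\eps)/P)$ bits with $P$ passes;
\item[(b)] $\Omega((m/T)(\Delta_E+\sqrt{\Delta_V}))$ bits with one pass, if $1\le\Delta_E\le\Delta_V\le T\le c_km$;
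\item[(c)] $\Omega(\min\{m,m^{k+1}/T^k\})$ bits with one pass, if $\Delta_E$ and $\Delta_V$ are unrestricted.
\end{enumerate}
\end{theorem}

The formal statements are Theorems~\ref{thm:lbmain} and~\ref{thm:lbone}. They hold at every point of the stated ranges. Hence the constant-pass complexity is $\Psi$, up to the word size. Two passes attain it, and by part (c) one pass in general does not.

\subsection{Closely Related Previous Work}

We know of no improvement on the hypergraph bounds of~\cite{CH22}, whose upper bounds all carry a factor $\eps^{-2}\polylog n$. In the meager regime, we improve their exponent of $T$ in the upper bound for $k\ge4$ and in the lower bound for $k\ge3$. In the abundant regime, we save two of their four passes. For one pass they proved an upper bound of $(m/T)(\Delta_E+\Delta_V^{1-1/k})$ and lower bounds of $m\Delta_E/T$ and $m\Delta_V^{1/k}/T$. Here too the correct exponent turns out to be $1/2$.

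For triangles, Cormode and Jowhari~\cite{CJ17} and McGregor, Vorotnikova and Vu~\cite{MVV16} obtained space $m/\sqrt T$ in two passes, with factors $\eps^{-2.5}$ and $\eps^{-2}$ respectively. Space $\eps^{-2}m^{3/2}/T$ was obtained in~\cite{MVV16,BC17}, and in three passes without a degree oracle by Fichtenberger and Peng~\cite{FP22}. Lower bounds for constant $\eps$ appear in~\cite{CJ17,BC17}. Theorem~\ref{thm:ub}(a) reduces the accuracy factor in the first bound to $\eps^{-1}$ and the number of passes in the second to two. This is consistent with the $\Omega(\eps^{-2})$ bound of~\cite{CH22}, whose hard instances have $\Psi=\Theta(\eps^{-2})$. A factor $\eps^{-1}$ was previously obtained given an oracle that identifies heavy edges~\cite{CEI22}.

For $k=2$ and constant $\eps$, our one-pass bounds are the known ones. The upper bound in (b) is due to Jayaram and Kallaugher~\cite{JK21}, with lower bounds from~\cite{BOV13,KP17}. For (c), see~\cite{MMPS11,BC17}.

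\subsection{Other Related Work}

Kallaugher, Kapralov and Price~\cite{KKP18} study sketches for counting general patterns in hypergraphs of bounded degree. Recent work on graphs includes a three-pass algorithm for four-cycles in space about $m/\sqrt T$~\cite{LNP26} and triangle counting without advance knowledge of $T$~\cite{EGLM26}. Sawettamalya and Yu~\cite{SY26} prove an $\eps$-dependent one-pass lower bound for triangles from a general composition theorem. Section~\ref{sec:lbprelim} relates our communication lemma to their work.

\section{Our Algorithmic Techniques}

We follow~\cite{CH22} in calling a sampling rule \emph{targeted} if it depends on edges already stored, and \emph{oblivious} otherwise.

\subsection{The ``Abundant'' Case: Targeted Sampling}

The algorithm of~\cite{CH22} samples an edge, measures codegrees, samples an extra vertex accordingly, and verifies the result. Each step takes a pass. We do all the sampling before any codegree is known. We guess a subset $W$ of the sampled edge and pick a later edge containing $W$, in the manner of the neighborhood sampling of Pavan et al.~\cite{PTTW13}. A telescoping product shows that every simplex has a choice of $W$ that reveals it with probability $\Omega(m^{-1-1/k})$. The second pass verifies the simplex and computes its weight.

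\subsection{The ``Meager'' Case: Oblivious Sampling}

\paragraph{Sampling by Linear Equations.}
To reach $m/\sqrt T$, we want to keep an edge with probability about $1/N$ and an entire simplex with probability $1/N^2$. Simplices with no common edge should be uncorrelated. For graphs, keeping the monochromatic edges of a random coloring achieves this~\cite{PT12}. The colorings of vertex subsets used in~\cite{CH22} make a simplex much less likely to survive when $k$ is large.

We give the vertices random labels in $\FF_N$ and impose \emph{two} linear equations on the labels of a simplex. Eliminating any one vertex leaves \emph{one} equation, which the opposite edge can test by itself. The coefficients are those of the familiar encoding of arithmetic progressions by simplices~\cite{FR02}.

\paragraph{Cancelling the Heavy Edges.}
The variance of the resulting count is dominated by edges that lie in many simplices. Earlier algorithms~\cite{MVV16,CH22} use a vertex sample to recognize such edges and treat them separately. We use the same kind of sample differently. In the Hoeffding decomposition of our count, the harmful part of the error is a sum over edges. The vertex sample estimates this sum, and we subtract the estimate. This is an instance of the classical method of control variates. It needs no heaviness threshold and saves a factor of $1/\eps$.

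\section{Preliminaries}

A \emph{$k$-graph} $H=(V,E)$ has vertex set $V=[n]$, with its usual order, and edges that are $k$-subsets of $V$. We identify a simplex with its vertex set, write $\cT$ for the set of simplices, and abbreviate $T_k=T_k(H)=|\cT|$. Two distinct simplices share at most one edge. For $|W|\le k$, let $d(W)$ be the number of edges containing $W$. Thus $d(\varnothing)=|E|$, and $d(e)=1$ for $e\in E$.

Each pass lists every edge once. An algorithm is given $n$, a bound $m\le n^k$ on $|E|$, an accuracy $\eps\in(0,1/2]$, and a threshold $T\ge1$ with the promise $T_k\ge T$. It \emph{$\eps$-estimates} $T_k$ if its output is within $\eps T_k$ of $T_k$ with probability at least $2/3$. The median of $O(\log\delta^{-1})$ parallel copies fails with probability at most $\delta$.

We use two standard devices. First, an $O(1)$-wise independent uniform function from $V$ to a finite field of size $n^{O(1)}$ can be stored in $O(1)$ words. So can an $O(1)$-wise independent random subset of $V$ whose rate is the reciprocal of such a field size. Second, we abort any algorithm that stores more than ten times our bound on its expected number of stored edges. This makes the space bound worst-case and adds at most $1/10$ to the failure probability.

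The next lemma is a variant of the entropy proof of the Loomis--Whitney inequality. We write $\HH$ for entropy in bits.

\begin{lemma}\label{lem:lw}
Let $1\le j\le k+1$ and let $\cW$ be a family of $j$-subsets of $V$. At most $k!\,m|\cW|^{1/j}$ simplices contain a member of $\cW$. In particular, $T_k\le(k!\,m)^{1+1/k}$.
\end{lemma}
\begin{proof}
List each such simplex as $v=(v_1,\dots,v_{k+1})$, where $v_1<\dots<v_j$ form a member of $\cW$, and choose one uniformly at random. Deleting $v_i$ leaves an ordered edge, so
$\HH(v)\le\log(k!\,m)+\HH(v_i\mid v_1,\dots,v_{i-1})$.
Averaging over $i\le j$ gives $\HH(v)\le\log(k!\,m)+\frac1j\log|\cW|$. For the last claim, take $\cW=\cT$.
\end{proof}

Since also $T_k\le m\Delta_E$, every bound in Theorem~\ref{thm:ub} is $\Omega(1)$ and absorbs an additive $O(1)$ words.

\section{An Optimal Algorithm Based on Targeted Sampling}

In this section we take $m=|E|$. The basic estimator learns this value in its first pass, and an upper bound suffices for choosing the number of copies.

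\subsection{The Algorithm}

Let $X=\{x_0<\dots<x_k\}$ be a simplex and put $W_i=\{x_0,\dots,x_{i-1}\}$. Since $W_k$ is an edge,
\[
 \prod_{i=0}^{k-1}\frac{d(W_i)}{d(W_{i+1})}=m .
\]
Some factor is therefore at most $m^{1/k}$.

\begin{definition}[Labels and witnesses]
For the first such index $i$, set $W(X)=W_i$, $z(X)=x_i$ and $d_X=d(W_{i+1})$. Thus
\begin{equation}\label{eq:ratio}
 d(W(X))\le m^{1/k}d_X .
\end{equation}
A \emph{probe} is a triple $(g,g',W)$ in which the edge $g$ precedes the edge $g'$ in the first pass and $W\subseteq g\cap g'$. The probe \emph{witnesses} $X$ if $W=W(X)$, one of $g,g'$ equals $X\setminus\{z(X)\}$, and the other contains $z(X)$.
\end{definition}

\begin{algorithm}[ht]
\caption{Basic estimator for the abundant case}\label{alg:abundant}
\begin{algorithmic}[1]
\State \textbf{pass 1:} count the edges; pick a uniform edge $g$ and a uniform subset $W\subseteq g$
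\State \quad count the number $r$ of edges after $g$ that contain $W$; pick one of them, $g'$, uniformly
\State \quad \textbf{if} $r=0$ \textbf{then return} $Y=0$
\State \textbf{pass 2:} compute $d(U)$ for every $U\subseteq g\cup g'$ with $|U|\le k$
\State \Return $Y=2^kmr\sum_X1/d_X$, the sum being over simplices $X$ witnessed by $(g,g',W)$
\end{algorithmic}
\end{algorithm}

The first pass of Algorithm~\ref{alg:abundant} uses two nested reservoir samplers. Whenever $g$ is replaced, we redraw $W$ and restart both $r$ and the sampler for $g'$. A witnessed simplex lies inside $g\cup g'$, so the at most $4^k$ counters of the second pass determine all witnessed simplices and their labels. The algorithm uses $O(1)$ words.

\subsection{Analysis of the Algorithm}

\begin{lemma}
We have $\EE[Y]=T_k$ and $\Var[Y]\le k2^{k+1}m^{1+1/k}T_k$.
\end{lemma}
\begin{proof}
A given probe is sampled with probability $1/(2^kmr)$, where $r$ is determined by $g$ and $W$. Every edge containing $W(X)\cup\{z(X)\}$ differs from $X\setminus\{z(X)\}$, and putting these two edges in stream order gives one witness for $X$. So $X$ has exactly $d_X$ witnesses. Each contributes $1/d_X$ to $\EE[Y]$ on behalf of $X$, which proves the first claim.

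A probe witnesses at most $2k$ simplices, because each consists of one of its edges and a vertex of the other. For any such simplex, $r/d_X\le d(W(X))/d_X\le m^{1/k}$ by~\eqref{eq:ratio}. Hence $0\le Y\le k2^{k+1}m^{1+1/k}$, and $\EE[Y^2]\le k2^{k+1}m^{1+1/k}\,\EE[Y]$.
\end{proof}

We average $O(m^{1+1/k}/(\eps^2T))$ independent copies and apply Chebyshev's inequality.

\begin{theorem}\label{thm:abundant}
There is a two-pass algorithm that $\eps$-estimates $T_k$ using $O(m^{1+1/k}/(\eps^2T))$ words. \qed
\end{theorem}

\section{Algorithms Based on Oblivious Sampling}

\subsection{Sampling by Linear Equations}

Let $N>k$ be prime, and let $f\colon V\to\FF_N$ be uniform and $(2k+2)$-wise independent.

\begin{definition}[Selected simplices, marked edges]
A simplex $X=\{x_0<\dots<x_k\}$ is \emph{selected} if
\begin{equation}\label{eq:selected}
 \sum_{i=0}^kf(x_i)=0\qquad\text{and}\qquad\sum_{i=0}^ki\,f(x_i)=0 .
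\end{equation}
We say that $x_j$ has \emph{position} $j$ in $X$, and write $X_j=X\setminus\{x_j\}$. For an edge $e=\{u_1<\dots<u_k\}$ and $0\le j\le k$, let
\[
 \ell_j(e)=\sum_{i\le j}(i-1-j)f(u_i)+\sum_{i>j}(i-j)f(u_i).
\]
The edge $e$ is \emph{marked} if $\ell_j(e)=0$ for at least one $j$.
\end{definition}

The coefficients of $\ell_j$ are nonzero in $\FF_N$, so an edge is marked with probability at most $(k+1)/N$. They are chosen so that
\begin{equation}\label{eq:face}
 \ell_j(X_j)=\sum_{i=0}^k(i-j)f(x_i).
\end{equation}
Consequently, \emph{every edge of a selected simplex is marked}. Define the real random variables
\[
 \Lambda_X=N^2\,\one[X\text{ is selected}],\qquad \eta_{e,j}=N\,\one[\ell_j(e)=0]-1 .
\]
Note that $\EE[\eta_{e,j}^2]=N-1$. Orthogonality below refers to $L^2$ over the choice of $f$.

\begin{lemma}[Orthogonal decomposition]\label{lem:decomp}
For each simplex $X$, we have $\EE[\Lambda_X]=1$ and
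\[
 \Lambda_X=1+\sum_{j=0}^k\eta_{X_j,j}+R_X,\qquad\text{where }\EE[R_X^2]\le N^2 .
\]
Moreover, the following hold.
\begin{enumerate}
\item[(i)] The variables $R_X$ are orthogonal to each other and to every $\eta_{e,j}$. If $e\ne e'$, then $\eta_{e,j}$ and $\eta_{e',j'}$ are orthogonal.
\item[(ii)] $\EE[\Lambda_X^2]=N^2$. For $X\ne X'$, the value $\EE[\Lambda_X\Lambda_{X'}]$ is at most $N$ if $X$ and $X'$ share an edge, and equals $1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega$ be a primitive complex $N$th root of unity. For $c\in\FF_N^V$, put $\chi_c=\omega^{\sum_vc(v)f(v)}$. By $(2k+2)$-wise independence, the $\chi_c$ for which $c$ has support of size at most $k+1$ are orthonormal.

Let $\cC_X$ consist of the $N^2$ vectors that vanish outside $X$ and satisfy $c(x_i)=\alpha+\beta i$ for some $\alpha,\beta\in\FF_N$. Expanding the indicators of the two equations~\eqref{eq:selected} gives $\Lambda_X=\sum_{c\in\cC_X}\chi_c$.

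The zero vector contributes $1$, and every other term has mean zero. The positions $0,\dots,k$ are distinct in $\FF_N$, so a nonzero $c\in\cC_X$ vanishes at no more than one vertex of $X$. Those that vanish at $x_j$ are the $N-1$ nonzero multiples of $x_i\mapsto i-j$. By~\eqref{eq:face}, their characters sum to $\eta_{X_j,j}$. Let $R_X$ be the sum of the remaining characters, of which there are fewer than $N^2$.

Every vector contributing to $R_X$ has support exactly $X$. Likewise, every $\eta_{e,j}$ is a sum of characters of vectors with support exactly $e$. This proves (i).

For (ii), orthonormality gives $\EE[\Lambda_X\Lambda_{X'}]=|\cC_X\cap\cC_{X'}|$. If $X\ne X'$, the support of a nonzero common vector must be the common edge of $X$ and $X'$, and only $N-1$ vectors of $\cC_X$ have that support.
\end{proof}

\subsection{An Optimal Two-Pass Algorithm}

Let $M_{e,j}$ be the number of simplices $X$ with $X_j=e$, so that $\sum_{e,j}M_{e,j}=(k+1)T_k$. Summing Lemma~\ref{lem:decomp} over $X$ gives
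\begin{equation}\label{eq:sum}
 \sum_{X\in\cT}\Lambda_X=T_k+\sum_{e\in E}\sum_{j=0}^kM_{e,j}\,\eta_{e,j}+\sum_{X\in\cT}R_X .
\end{equation}
We wish to cancel the middle term. Let $Z\subseteq V$ be a pairwise independent sample of rate $1/N$, independent of $f$, and put
\[
 \tM_{e,j}=N\cdot\bigl|\{z\in Z\setminus e:\ e\cup\{z\}\text{ is a simplex in which $z$ has position $j$}\}\bigr| .
\]
Then $\EE[(\tM_{e,j}-M_{e,j})^2]=(N-1)M_{e,j}$. All edges of $e\cup\{z\}$ other than $e$ contain $z$. So once the edges meeting $Z$ are stored, $\tM_{e,j}$ can be computed when $e$ arrives.

\begin{algorithm}[ht]
\caption{Estimator for the meager case}\label{alg:meager}
\begin{algorithmic}[1]
\State choose $f$ and $Z$
\State \textbf{pass 1:} store the set $Q$ of marked edges and the set $S$ of edges meeting $Z$
\State $Y\gets N^2\cdot(\text{number of selected simplices of the $k$-graph }(V,Q))$
\State \textbf{pass 2:} for each arriving edge $e$ and each $j\in\{0,\dots,k\}$,
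\State \quad compute $\tM_{e,j}$ from $S$, and set $Y\gets Y-\tM_{e,j}\,\eta_{e,j}$
\State \Return $Y$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:mse}
On every $k$-graph, Algorithm~\ref{alg:meager} satisfies $\EE[(Y-T_k)^2]\le(k+2)^2N^2T_k$.
\end{lemma}
\begin{proof}
All edges of a selected simplex lie in $Q$, so $Y$ is initialized to $\sum_{X\in\cT}\Lambda_X$. By~\eqref{eq:sum}, the output satisfies
\[
 Y-T_k=\sum_{X\in\cT}R_X+\sum_{e\in E}\Bigl(\sum_{j=0}^k(M_{e,j}-\tM_{e,j})\,\eta_{e,j}\Bigr).
\]
Fix $Z$. By Lemma~\ref{lem:decomp}(i), the summands indexed by simplices and by edges are pairwise orthogonal. Applying Cauchy--Schwarz to each inner sum,
\[
 \EE[(Y-T_k)^2\mid Z]\le N^2T_k+(k+1)N\sum_{e,j}(M_{e,j}-\tM_{e,j})^2 .
\]
The last sum has expectation at most $N(k+1)T_k$, and $1+(k+1)^2\le(k+2)^2$.
\end{proof}

\begin{theorem}\label{thm:meager}
There is a two-pass algorithm that $\eps$-estimates $T_k$ using $O(m/(\eps\sqrt T))$ words.
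\end{theorem}
\begin{proof}
Let $\nu=\eps\sqrt T/(4(k+2))$. If $\nu\le2k$, store the whole input. Otherwise, run Algorithm~\ref{alg:meager} with a prime $N\in[\nu/2,\nu]$. By Lemma~\ref{lem:mse}, the error exceeds $\eps T_k$ with probability at most $T/(16T_k)\le1/16$. The expected number of stored edges is at most $(k+1)m/N+km/N$.
\end{proof}

\subsection{One-Pass Algorithms}

Our first one-pass algorithm takes from~\cite{JK21,CH22} the idea of sampling the vertex opposite the last edge of a simplex. It combines this with the marking rule above.

\begin{theorem}\label{thm:onepass}
Given $\Delta_E$ and $\Delta_V$, there is a one-pass algorithm that $\eps$-estimates $T_k$ using $O(\eps^{-2}(m/T)(\Delta_E+\sqrt{\Delta_V}))$ words.
\end{theorem}
\begin{proof}
Let $Z$ be a pairwise independent vertex sample of rate $p$, independent of $f$. Store an edge if it is marked and meets $Z$. When an edge $e$ arrives, add $N^2/p$ to a counter $Y$ for each $z\in Z\setminus e$ such that $e\cup\{z\}$ satisfies~\eqref{eq:selected} and its other $k$ edges are already stored.

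Let $v(X)$ be the vertex of $X$ outside its last-arriving edge. Then $Y=\sum_{X\in\cT}Y_X$, where $Y_X=\Lambda_X\one[v(X)\in Z]/p$ has mean $1$. By Lemma~\ref{lem:decomp}(ii), $\EE[Y_X^2]=N^2/p$, and $\EE[Y_XY_{X'}]\le N/p$ for distinct simplices sharing an edge. For edge-disjoint simplices, the covariance is $1/p-1$ if $v(X)=v(X')$ and is zero otherwise. Therefore
\begin{equation}\label{eq:var1}
 \Var[Y]\le\frac{T_k}{p}\bigl(N^2+(k+1)N\Delta_E+(1-p)\Delta_V\bigr).
\end{equation}

We may assume $1\le\Delta_E\le\Delta_V$. Put $D=\min\{\Delta_V,\ \eps^2T/(128k^2)\}$. If $D<\Delta_E$, the claimed bound lets us store the input. Otherwise $\nu:=\min\{\sqrt D,D/\Delta_E\}\ge1$. Choose a prime $N\in(k\nu,2k\nu]$, and let $p\le1$ be the least power of two that is at least $128k^2D/(\eps^2T)$.

Either $p=1$ or $D=\Delta_V$, so $(1-p)\Delta_V\le D$. Now~\eqref{eq:var1} gives $\Var[Y]\le8k^2DT_k/p\le\eps^2T_k^2/16$. The expected number of stored edges is at most $k(k+1)mp/N=O(mD/(\nu\eps^2T))$, and $D/\nu\le\Delta_E+\sqrt{\Delta_V}$.
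\end{proof}

With no promise on $\Delta_E$ or $\Delta_V$, it suffices to sample an induced subhypergraph.

\begin{theorem}\label{thm:onepass2}
There is a one-pass algorithm that $\eps$-estimates $T_k$ using $O(\min\{m,\eps^{-3k}m^{k+1}/T^k\})$ words.
\end{theorem}
\begin{proof}
Let $p$ be the least power of two that is at least $Km/(\eps^3T)$, where $K$ is a large constant. If $p\ge1$, store the input. Otherwise take a $(2k+2)$-wise independent vertex sample of rate $p$, store the edges inside it, and output $p^{-k-1}$ times the number of simplices they form. In expectation, at most $mp^k$ edges are stored.

For the analysis, put $\lambda=\eps T_k/(40(k+1)!\,m)$. For $1\le j\le k+1$, call a $j$-set \emph{heavy} if it lies in more than $2^{k+1}T_k/\lambda^j$ simplices. There are at most $\lambda^j$ heavy $j$-sets. By Lemma~\ref{lem:lw}, at most $(k+1)!\,m\lambda=\eps T_k/40$ simplices contain a heavy set. By Markov's inequality, their contribution to the output differs from its mean by more than $\eps T_k/2$ with probability at most $1/10$.

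Among the other simplices, two that meet in $j\ge1$ vertices have contributions with covariance at most $p^{-j}$, and disjoint ones are uncorrelated. Their total contribution thus has variance at most $4^{k+1}T_k^2\sum_{j\ge1}(p\lambda)^{-j}$. Since $p\lambda=\Omega(K/\eps^2)$, this is at most $\eps^2T_k^2/40$ for large $K$. So this contribution also deviates by more than $\eps T_k/2$ with probability at most $1/10$. The two means add up to $T_k$.
\end{proof}

\section{Lower Bounds}

\subsection{Preliminaries}\label{sec:lbprelim}

In our reductions, Alice and Bob each contribute part of the stream. By exchanging memory states, they simulate a $P$-pass, $S$-bit algorithm with $O(PS)$ bits of communication. Sending the final state as well makes the output a function of the transcript and the public coins. If only Bob needs the output, a one-pass algorithm yields a single message of $S$ bits.

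\paragraph{One-Way Problems.}
In \textsc{index}, Alice has $x\in\{0,1\}^\ell$, and Bob has $i$ and must output $x_i$. This requires $\Omega(\ell)$ bits of one-way communication~\cite{Abl96}. In \textsc{partial-matching}, Alice has $x\in\{0,1\}^\ell$, and Bob has $h\le\ell/4$ disjoint pairs $\{i,j\}\subseteq[\ell]$ with labels $\beta_{ij}\in\{0,1\}$. The equation $x_i\oplus x_j=\beta_{ij}$ holds for all of his pairs or for none, and he must decide which. This requires $\Omega(\ell/\sqrt h)$ bits of one-way communication~\cite{GKKRW08}. Both bounds are for randomized protocols with error $1/3$.

\paragraph{Estimating a Hidden Bilinear Form.}
Fix $\rho=1/50$. For integers $t,L\ge1$, define a distribution $\mu_{t,L}$ on pairs of matrices $x,y\in\{0,1\}^{t\times(2L-1)}$, where Alice receives $x$ and Bob receives $y$. Independently for each row $i$, choose a uniform partition
\[
 [2L-1]=A_i\sqcup B_i\sqcup\{J_i\},\qquad |A_i|=|B_i|=L-1 .
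\]
The entries $x_{il}$ with $l\notin B_i$ and the entries $y_{il}$ with $l\notin A_i$ are independent $\Ber(\rho)$ bits. All other entries are zero. Set $a_i=x_{iJ_i}$ and $b_i=y_{iJ_i}$. Two special features will be used: $a^\top b=\sum_{i,l}x_{il}y_{il}$ for every $L$, and $(a,b)=(x,y)$ when $L=1$.

\begin{lemma}\label{lem:comm}
There is an absolute constant $c_0\in(0,1)$ such that the following holds for all $t,L\ge1$ and every real orthogonal $t\times t$ matrix $U$. Suppose that, on inputs from $\mu_{t,L}$, the transcript and public coins of a protocol determine $F=a^\top Ub$ to within $c_0\sqrt t$, with probability at least $1-c_0$. Then the protocol's worst-case communication exceeds $c_0tL$ bits.
\end{lemma}

Each row of $\mu_{t,L}$ is a variant of Razborov's distribution for disjointness~\cite{Raz92}. For $U=I$, bounds of this kind are known: $L=1$ corresponds to Gap-Hamming~\cite{CR12}, and sums of disjointness instances are treated by Woodruff and Zhang~\cite{WZ14} and by the composition theorem of~\cite{SY26}. We also need $U\ne I$, and we give a direct proof in Section~\ref{sec:commproof}. Like~\cite{SY26}, it bounds the variance that remains given the transcript. Its spectral step is in the spirit of~\cite{Vid12,She12}.

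\subsection{Our Lower Bound Results}

\paragraph{A Hypergraph That Evaluates Bilinear Forms.}
Our construction extends the blow-ups used for triangles in~\cite{CJ17,BC17}. In~\cite{CH22}, input bits are attached to single vertices. We attach them to $(k-1)$-tuples, which share most of their supporting edges.

\begin{lemma}\label{lem:gadget}
There is $\gamma\in(0,1)$, depending only on $k$, with the following property. Let $w,r,s$ be positive integers such that
\[
 rs\le\gamma m^{1/k},\qquad wrs\le\gamma m,\qquad 1\le T\le\gamma m^{1+1/k}.
\]
Let $C\in\{0,1\}^{r\times r}$ be public. Let Alice hold $x^1,\dots,x^w\in\{0,1\}^r$ and Bob hold $y^1,\dots,y^w\in\{0,1\}^r$. Without communicating, they can form a $k$-graph with at most $m$ vertices, at most $m$ edges, and
\[
 T_k=T_0+s^2\sum_{h=1}^w(x^h)^\top Cy^h,
\]
where $T_0\in[T,2^{k+1}T]$ depends only on $T$ and $k$.
\end{lemma}
\begin{proof}
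Let $q=\max\{rs,\lceil w^{1/(k-1)}\rceil\}$. Take $k-1$ vertex classes of size $q$, and fix distinct sets $W_1,\dots,W_w$, each having one vertex in each class. Take two more classes, divided into blocks $V_1,\dots,V_r$ and $V'_1,\dots,V'_r$ of size $s$. There are three kinds of edges.
\begin{itemize}
\item If $x^h_i=1$, Alice inserts $W_h\cup\{v\}$ for all $v\in V_i$.
\item If $y^h_j=1$, Bob inserts $W_h\cup\{v'\}$ for all $v'\in V'_j$.
\item If $C_{ij}=1$, Bob inserts $W\cup\{v,v'\}$ for all $v\in V_i$, all $v'\in V'_j$, and all sets $W$ consisting of $k-2$ vertices from distinct classes among the first $k-1$.
\end{itemize}
Any two vertices of a simplex lie in a common edge, so a simplex has one vertex in each of the $k+1$ classes. The simplices are therefore exactly the sets $W_h\cup\{v,v'\}$ with $v\in V_i$, $v'\in V'_j$ and $x^h_i=C_{ij}=y^h_j=1$. The number of edges is at most
\[
 2wrs+(k-1)q^{k-2}(rs)^2\le(k+1)q^{k-1}rs\le(k+1)2^{k-1}\gamma m .
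\]
Bob also adds a disjoint complete $(k+1)$-partite $k$-graph with classes of size $u=\lceil T^{1/(k+1)}\rceil$. It has $T_0=u^{k+1}$ simplices and $(k+1)u^k\le(k+1)2^k\gamma^{k/(k+1)}m$ edges. For small $\gamma$, both edge bounds are at most $m/2$. They also bound the two vertex counts, which are at most $(k+1)q$ and $(k+1)u$.
\end{proof}

\paragraph{The Multi-Pass Lower Bound.}

\begin{theorem}\label{thm:lbmain}
There is $c_k>0$ such that, for all $1\le T\le c_km^{1+1/k}$ and $0<\eps\le1/2$, every $P$-pass algorithm that $\eps$-estimates $T_k$ uses $\Omega(\Psi(m,T,\eps)/P)$ bits. This holds even for inputs with at most $m$ vertices.
\end{theorem}
\begin{proof}
The constant $c_k\le\gamma$ is chosen last, and no implicit constant below depends on it. Making it small also forces $m$ to be large. By running $O(1)$ copies, we may assume that the algorithm fails with probability at most $c_0$.

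Put $\tau=\eps^2T$. If $\tau<1/4$, increase $\eps$ to $1/(2\sqrt T)$. This makes the task easier and leaves $\Psi=m$ unchanged. So assume $\tau\ge1/4$, and define
\[
 K=\frac{2^{k+4}}{c_0^2},\qquad
 s=\bigl\lfloor\min\{2\sqrt\tau,\gamma m^{1/k}\}\bigr\rfloor,\qquad
 g=\Bigl\lceil\frac{K\tau}{s^2}\Bigr\rceil,\qquad
 R=\frac{\gamma m}{2gs}.
\]
Then $s\ge1$, $g=\Theta(\tau/s^2)$ and $R=\Theta(ms/\tau)=\Theta(\Psi)$. Let $t=\max\{1,\lfloor(c_0/(2\eps))^2\rfloor\}$, so that $c_0^2/(8\eps^2)\le t\le\eps^{-2}$.

\medskip\noindent\emph{Case 1: $t\le R$.}
Let $L=\lfloor R/t\rfloor$, draw $(x,y)$ from $\mu_{t,L}$, and put $F=a^\top b\in[0,t]$. Apply Lemma~\ref{lem:gadget} with $r=1$ and $C=(1)$, repeating each pair of entries $(x_{il},y_{il})$ exactly $g$ times. This is allowed because $ws\le2gtLs\le\gamma m$. We obtain
\[
 T_k=T_0+\theta F,\qquad\text{where }\theta=gs^2\ge K\tau .
\]
If $\eps\le c_0/2$, an $\eps$-estimate of $T_k$ determines $F$ up to an error of
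\[
 \frac{\eps T_0}{\theta}+\eps t\le\frac{c_0^2}{8\eps}+\eps t\le\frac{c_0\sqrt t}{2}+\frac{c_0\sqrt t}{2}.
\]
If $\eps>c_0/2$, then $t=1$ and $\theta>2T_0$. Hence $(T_0+\theta)/2>3T_0/2$, and the estimate determines $F\in\{0,1\}$ exactly. Either way, Lemma~\ref{lem:comm} with $U=I$ shows that the communication is $\Omega(tL)=\Omega(R)=\Omega(\Psi)$.

\medskip\noindent\emph{Case 2: $t>R$.}
Now there is no room for $t$ rows, so we use a Hadamard matrix to enlarge the fluctuations of the count. We have $T/\tau\ge t>R=\Omega(ms/\tau)$, which gives $s=O(T/m)$. As $T/m\le c_km^{1/k}$ and $c_k$ is small, the minimum defining $s$ is attained by $2\sqrt\tau$. Thus $\sqrt\tau=O(T/m)$.

Let $s'=\lceil K\sqrt\tau\rceil$. Let $r\in\{1,2,4,\dots\}$ be least such that $d:=rs'\ge3T/(\gamma m)$, and let $w=\lfloor T/d^2\rfloor$. Since $s'=O(T/m)$, we have $d=\Theta(T/m)$. For small $c_k$, it follows that $3d\le\gamma m^{1/k}$, and that $T/d^2=\Omega(m^2/T)$ is at least $1$. Hence
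\[
 T/2\le wd^2\le T\qquad\text{and}\qquad 3wd\le3T/d\le\gamma m .
\]
So Lemma~\ref{lem:gadget} applies with the parameters $(w,3r,s')$.

Let $\Phi$ be an $r\times r$ Hadamard matrix, and let $\kappa$ be its number of negative entries. Draw $(a,b)$ from $\mu_{wr,1}$ and split these vectors into $w$ blocks $a^h,b^h$ of length $r$. The players use
\[
 x^h=(a^h,\ \one-a^h,\ \one),\qquad y^h=(b^h,\ \one-b^h,\ \mathbf 0).
\]
The matrix $C$ has a one at $(i,j)$ when $\Phi_{ij}=1$, and ones at $(r+i,j)$ and $(2r+i,r+j)$ when $\Phi_{ij}=-1$. Its other entries are zero. In $(x^h)^\top Cy^h$, a positive entry of $\Phi$ accounts for $a^h_ib^h_j$, and a negative entry accounts for $(1-a^h_i)b^h_j+(1-b^h_j)=1-a^h_ib^h_j$. Therefore $(x^h)^\top Cy^h=\kappa+(a^h)^\top\Phi b^h\le r^2$.

Let $U$ be the orthogonal matrix with $w$ diagonal blocks equal to $\Phi/\sqrt r$, and put $F=a^\top Ub$. Then
\[
 T_k=T_0+s'^2(w\kappa+\sqrt r\,F)\le T_0+wd^2\le2^{k+2}T .
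\]
An $\eps$-estimate of $T_k$ determines $F$ up to an error of
\[
 \frac{2^{k+2}\eps T}{s'^2\sqrt r}=\frac{2^{k+2}\eps T}{s'd\sqrt w}\sqrt{wr}\le\frac{2^{k+3}\sqrt\tau}{s'}\sqrt{wr}\le c_0\sqrt{wr}.
\]
By Lemma~\ref{lem:comm}, the communication is $\Omega(wr)=\Omega(T/(ds'))=\Omega(m/\sqrt\tau)=\Omega(\Psi)$.
\end{proof}

\paragraph{One-Pass Lower Bounds.}
The reductions from \textsc{index} below are scaled versions of those in~\cite{BOV13,BC17,CH22}. The reduction from \textsc{partial-matching} lifts the graph construction of Kallaugher and Price~\cite{KP17}.

\begin{theorem}\label{thm:lbone}
There is $c_k>0$ such that every one-pass algorithm that $\frac12$-estimates $T_k$ uses
\begin{enumerate}
\item[(i)] $\Omega(\min\{m,m^{k+1}/T^k\})$ bits, for all $1\le T\le c_km^{1+1/k}$;
\item[(ii)] $\Omega((m/T)(\Delta_E+\sqrt{\Delta_V}))$ bits under promised integer bounds $\Delta_E,\Delta_V$, for all $1\le\Delta_E\le\Delta_V\le T\le c_km$.
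\end{enumerate}
\end{theorem}
\begin{proof}
We prove these bounds for distinguishing $T_k=0$ from $T_k\ge T$. To pass to estimation, use them with $(m/2,2^{k+3}T)$ in place of $(m,T)$, and add a fixed disjoint $k$-graph with $T_0\in[T,2^{k+1}T]$ simplices. For (i) this is the one from Lemma~\ref{lem:gadget}, and for (ii) it consists of $\lceil T\rceil$ disjoint simplices. The count is then $T_0$ or at least $5T_0$, and a $\frac12$-estimate separates these cases.

\emph{Part (i).} For integers $q,s,h$, take $k$ classes, each made of $q$ blocks of size $s$. Alice has $x\in\{0,1\}^{[q]^k}$. For each index at which $x$ is $1$, she inserts all $s^k$ edges having one vertex in each of the corresponding $k$ blocks. Bob takes the $k$ blocks named by his index, together with $h$ new vertices. He inserts all $khs^{k-1}$ edges that consist of a new vertex and one vertex from each of $k-1$ of these blocks. There are $hs^k$ simplices if the indexed bit is $1$, and none otherwise.

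Choose $s=\lceil4kT/m\rceil$, $h=\lceil T/s^k\rceil$ and $q=\lfloor(m/2)^{1/k}/s\rfloor$. For small $c_k$, we have $q\ge1$. We also have $s^k\le T$: this is clear if $s=1$, and otherwise $s^k\le(8kc_k)^km\le m/(4k)<T$. So Bob inserts at most $2kT/s\le m/2$ edges, and Alice inserts at most $m/2$. The lower bound is $\Omega(q^k)=\Omega(m/s^k)$, as claimed.

\emph{The $\Delta_E$ term of (ii).} Use the same construction with $s=1$, $h=\Delta_E$ and $q=\lfloor(m\Delta_E/(4T))^{1/k}\rfloor$, and take $\lceil T/\Delta_E\rceil$ disjoint identical copies. Each copy has at most $\Delta_E$ simplices, so both promises hold. There are at most $m/2+2kT\le m$ edges, and the lower bound is $\Omega(m\Delta_E/T)$.

\emph{The $\Delta_V$ term of (ii).} Take an instance of \textsc{partial-matching} with $h=\Delta_V$ and $\ell=\lfloor mh/(4T)\rfloor\ge4h$. The vertex set consists of a $(k-1)$-set $W$ and $[\ell]\times\{0,1\}$. Alice inserts $W\cup\{(i,x_i)\}$ for each $i$. For each of his pairs $\{i,j\}$, Bob inserts
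\[
 (W\setminus\{u\})\cup\{(i,\alpha),(j,\alpha\oplus\beta_{ij})\}\qquad\text{for all }u\in W,\ \alpha\in\{0,1\}.
\]
A vertex outside $W$ shares an edge with at most one other vertex outside $W$. So every simplex consists of $W$ and two such vertices, and there is exactly one simplex for each pair with $x_i\oplus x_j=\beta_{ij}$. This gives either $0$ or $h$ simplices, and they are edge-disjoint. Taking $\lceil T/h\rceil$ disjoint identical copies respects both promises and uses at most $m/2+4kT\le m$ edges. The lower bound is $\Omega(\ell/\sqrt h)=\Omega(m\sqrt{\Delta_V}/T)$.
\end{proof}

\subsection{Proof of the Communication Lemma}\label{sec:commproof}

We use two classical inequalities.
\begin{itemize}
\item \emph{Shearer's inequality}~\cite{CGFS86}. Let $\xi$ be a random bit vector, and let $J$ be an independent random set that contains each coordinate with probability $1/L$. Then $\HH(\xi_J\mid J)\ge\HH(\xi)/L$.
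\item \emph{Marton's inequality}~\cite{Mar86}. Any distribution $\pi$ on $\{0,1\}^\ell$ can be coupled with any product distribution $\pi_0$ so that the expected Hamming distance is at most $\sqrt{\ell\,\KL(\pi\,\|\,\pi_0)}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
By averaging, we may fix the coins. Take $c_0\le\rho^4$, and suppose that the transcript $\Pi$ has at most $\rho^4tL$ bits. Let $D$ denote the $t$ partitions, and put $\Gamma=(\Pi,D)$ and $\sigma^2=\rho(1-\rho)$. Given $D$, the inputs $x$ and $y$ are independent. By the rectangle property of protocols, $a$ and $b$ are independent given $\Gamma$.

\medskip\noindent\emph{Step 1: little is revealed about $a$ where $b$ vanishes.}
Let $\mathcal I=\{i:b_i=0\}$ and
$G=(b,\ y,\ (B_i)_{i\in[t]},\ (J_i)_{i\notin\mathcal I})$.
For $i\in\mathcal I$, row $i$ of $y$ is zero outside $B_i$. So, given $G$, each $J_i$ with $i\in\mathcal I$ is uniform on the $L$ positions outside $B_i$. Furthermore, given $G$, the tuple $J_{\mathcal I}$ is independent of $x$, and hence of $(x,\Pi)$.

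Let $\xi$ consist of the $L|\mathcal I|$ bits $x_{il}$ with $i\in\mathcal I$ and $l\notin B_i$, and let $h_\rho$ be the entropy of $\Ber(\rho)$. The pair $(G,J_{\mathcal I})$ determines $(D,b)$. Applying Shearer's inequality for each value of $(G,\Pi)$, we get
\[
 \HH(a_{\mathcal I}\mid\Gamma,b)\ge\HH(a_{\mathcal I}\mid\Pi,G,J_{\mathcal I})\ge\frac{\HH(\xi\mid\Pi,G)}{L}\ge h_\rho\,\EE|\mathcal I|-\rho^4t .
\]
Given $(D,b)$ alone, $a_{\mathcal I}$ has law $\Ber(\rho)^{\mathcal I}$. So the expected divergence from $\Ber(\rho)^{\mathcal I}$ of the law of $a_{\mathcal I}$ given $(\Gamma,b)$ equals $h_\rho\EE|\mathcal I|-\HH(a_{\mathcal I}\mid\Gamma,b)$, which is at most $\rho^4t$.

\medskip\noindent\emph{Step 2: coupling with fresh bits.}
For each value of $(\Gamma,b)$, use Marton's inequality to couple $a_{\mathcal I}$ with a vector $a'_{\mathcal I}$ of law $\Ber(\rho)^{\mathcal I}$. Fill the other coordinates of $a'$ with independent $\Ber(\rho)$ bits. Then $a'$ has law $\Ber(\rho)^t$ given $(\Gamma,b)$, and therefore also given $\Gamma$. For each $i$,
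\[
 \Pr[b_i=1,\ a_i\ne a'_i]\le\Pr[b_i=a_i=1]+\Pr[b_i=a'_i=1]=2\rho^2 .
\]
Together with Step 1 and Jensen's inequality, this gives
\[
 \EE\|a-a'\|_2^2\le\sqrt{t\cdot\rho^4t}+2\rho^2t=3\rho^2t .
\]

\medskip\noindent\emph{Step 3: few directions lose their variance.}
Let $\Sigma_a$ be the covariance matrix of $a$ given $\Gamma$, and let $\nu_a$ be its number of eigenvalues below $\sigma^2/4$. Let $u$ be a unit eigenvector for such an eigenvalue. Given $\Gamma$, the standard deviation of $\langle u,a\rangle$ is below $\sigma/2$, while that of $\langle u,a'\rangle$ is $\sigma$. Hence $\EE[\langle u,a-a'\rangle^2\mid\Gamma]\ge\sigma^2/4$. Summing over orthonormal eigenvectors,
\[
 \EE[\nu_a]\le\frac{12\rho^2t}{\sigma^2}=\frac{12t}{49}\le\frac t4 .
\]
Define $\Sigma_b$ and $\nu_b$ in the same way. By symmetry, $\EE[\nu_b]\le t/4$.

\medskip\noindent\emph{Step 4: $F$ keeps its variance.}
Given $\Gamma$, center the independent vectors $a$ and $b$. Then $F$ becomes a constant plus three uncorrelated terms, two linear and one bilinear. Keeping only the bilinear term,
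\[
 \Var[F\mid\Gamma]\ge\tr(\Sigma_aU\Sigma_bU^\top).
\]
We have $\Sigma_a\succeq(\sigma^2/4)P_a$ and $U\Sigma_bU^\top\succeq(\sigma^2/4)P_b$ for orthogonal projections $P_a,P_b$ of ranks $t-\nu_a$ and $t-\nu_b$. Since $\tr((I-P_a)(I-P_b))\ge0$, we have $\tr(P_aP_b)\ge t-\nu_a-\nu_b$. Therefore
\begin{equation}\label{eq:condvar}
 \EE\bigl[\Var[F\mid\Gamma]\bigr]\ge\sigma^4t/32 .
\end{equation}

\medskip\noindent\emph{Step 5: an accurate protocol would leave little variance.}
If $\zeta$ has independent centered coordinates in $[-1,1]$, then $\EE\langle v,\zeta\rangle^4\le3\|v\|_2^4$ for every fixed $v$. Now
\[
 F-\EE F=\langle Ub,\ a-\rho\one\rangle+\langle\rho U^\top\one,\ b-\rho\one\rangle ,
\]
and both $Ub$ and $\rho U^\top\one$ have norm at most $\sqrt t$. Conditioning on $b$ in the first term, we get $\|F-\EE F\|_{L^4}\le2\cdot3^{1/4}\sqrt t\le3\sqrt t$.

Let $F'$ be a conditionally independent copy of $F$ given $\Gamma$, so that $\|F-F'\|_{L^4}\le6\sqrt t$. With probability at least $1-2c_0$, both $F$ and $F'$ are within $c_0\sqrt t$ of the protocol's estimate. By Cauchy--Schwarz,
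\[
 2\,\EE\bigl[\Var[F\mid\Gamma]\bigr]=\EE[(F-F')^2]\le4c_0^2t+36\sqrt{2c_0}\,t .
\]
For a small enough absolute constant $c_0$, this contradicts~\eqref{eq:condvar}.
\end{proof}

\section{Concluding Remarks}

With two or more passes, simplex counting has the complexity~\eqref{eq:psi}, which depends on $\eps$ and $T$ only through $\eps^2T$. In the meager regime, counting simplices in any fixed dimension costs the same as counting triangles, up to the word size.

Some questions remain. Our upper bounds count words and our lower bounds count bits, so a factor of $\log n$ is undetermined. Our one-pass bounds are shown to be tight only for constant $\eps$, and the one involving $\Delta_E$ and $\Delta_V$ only for $T\le c_km$. Finally, it would be interesting to know which other patterns admit a sampling rule with an orthogonal decomposition like that of Lemma~\ref{lem:decomp}.

\end{document}
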